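\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\VSP}{\mathrm{VSP}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\title{A Short Proof of the Tight Randomized\\
Communication Bound for Vector-in-Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
  We give a short, elementary proof of Wang's theorem that Vector-in-Subspace
  in $\R^n$ has randomized communication complexity $\Theta(\sqrt n)$.
  In this problem, two parties must decide whether Alice's unit vector lies in
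  Bob's $n/2$-dimensional subspace or is orthogonal to it.

  We pass from the promise distribution to a product distribution by enlarging
  the space that contains Alice's vector, two dimensions at a time. An identity
  between chi-squared densities turns every step but the first into exactly one
  quadratic correlation. We bound that correlation by combining the
  lowest-degree case of Wang's cancellation idea with the fact that positive
  semidefinite operators have nonnegative inner product. The first step follows
  from H\"older's inequality. The proof is self-contained and uses no spherical
  harmonics, decomposition of measures, or estimates for chaoses of growing
  degree.
\end{abstract}

\section{Introduction}\label{sec-intro}

In Yao's two-party model~\cite{Yao79,KN97}, Alice and Bob each see one part of
an input and must evaluate a function of the whole. They take turns sending
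bits, and the cost of a protocol is the largest number of bits it ever sends.
A \emph{randomized} protocol may also consult a public random string. For a
promise problem $f$, let $R_{1/3}(f)$ be the least cost of a randomized protocol
that errs with probability at most $1/3$ on each input obeying the promise. The
number of rounds is not limited. A \emph{quantum} protocol~\cite{Yao93} sends
qubits instead of bits, and is \emph{one-way} if only Alice speaks.

The standard test of what one quantum message can achieve is
Vector-in-Subspace~\cite{kremer,raz}. For even $n$, an instance of $\VSP_n$
consists of a unit vector $u\in\R^n$, known to Alice, and a subspace
$H\subseteq\R^n$ of dimension $n/2$, known to Bob. One of $u\in H$ and
$u\in H^\perp$ is guaranteed to hold, and the task is to say which.

\subsection{Previous results}

Encoding $u$ in the amplitudes of $\lceil\log_2n\rceil$ qubits gives a one-way
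quantum protocol that never errs. Classically, Raz~\cite{raz} showed that
$O(\sqrt n)$ bits suffice.

Klartag and Regev~\cite{klartag-regev} proved that $\Omega(n^{1/3})$ bits are
necessary, by showing that a random subspace samples every large subset of the
sphere accurately. Their sampling theorem is tight for spherical caps, so it
cannot give a larger exponent. Grupel~\cite{grupel} reached $\Omega(\sqrt n)$
for protocols in which Alice's decisions depend on few linear functionals of
her vector.

Wang~\cite{wang} recently proved the bound $\Omega(\sqrt n)$ for all protocols,
and we know of no other proof. His argument expands the advantage of a protocol
in spherical harmonics and bounds every level $k$, using a cancellation among
the rectangles of the protocol. The constants must be controlled as $k$ grows.
This requires a decomposition of conditioned Gaussian measures into affine
slices, new moment bounds for Gaussian chaoses, and an induction on tensor
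partition norms.

\subsection{Our result}

We give a new proof of Wang's theorem, for the same exact promise and the same
class of interactive protocols.

\begin{theorem}[Wang~\cite{wang}]\label{thm-main}
  The problem $\VSP_n$ has randomized communication complexity
  $R_{1/3}(\VSP_n)=\Theta(\sqrt n)$.
\end{theorem}

The main simplification is that only the first level has to be bounded. The
tools are the inequalities of H\"older and Jensen, basic Gaussian calculus, and
the spectral theorem for symmetric matrices. We do not recover Wang's estimates
for higher levels, and do not need them.

\subsection{Proof overview}

Write $n=2m$ and consider a protocol of cost $d$. Let Alice's input be the
direction of a Gaussian vector $x$ in $V=H\oplus E$, where $E$ is a random
$r$-dimensional subspace of $H^\perp$. At $r=0$ this is the promise $x\in H$.
At $r=m$ the inputs are independent. We show that the acceptance probability
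changes by $O(d/\sqrt n)$ between these extremes. By symmetry the same holds
for the promise $x\in H^\perp$, and the lower bound follows.

\paragraph{Two dimensions at a time.}
For $r\ge1$, replacing $r$ by $r+2$ multiplies the law of $(x,H)$ by exactly
$|P_Ex|^2/r$. Moreover, $x$ and $E$ are independent once $V$ is fixed. Realize
$E$ as the column span of a Gaussian matrix $Y$. The change in acceptance
probability is then $1/(r\dim V)$ times the correlation of the output with
\[
  \langle xx^\top-I,\;YY^\top-rI\rangle
\]
under a product measure. There are no higher-order terms. We bound this
correlation by $O(d\sqrt{r+d})$, and the resulting changes sum to
$O(d/\sqrt n)$.

\paragraph{Cancellation and positivity.}
On a rectangle $A\times B$, the mean of the displayed quantity is
$\langle M_A,M_B\rangle$, where $M_A$ and $M_B$ are the conditional means of
the two matrices. Cauchy--Schwarz on each rectangle loses a factor $\sqrt d$
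and leads only to $n^{1/3}$. Instead, we compare $M_A\otimes M_A$ with the
conditional mean $K_A$ of a centered quartic polynomial. A small correction
$D_A$ makes $K_A+D_A\succeq M_A\otimes M_A$, and likewise for $B$. Therefore
\[
  \langle M_A,M_B\rangle^2\le\langle K_A,K_B\rangle+\text{small error}.
\]
The term $\langle K_A,K_B\rangle$ can be large on one rectangle, but its average
over the partition is zero.

\paragraph{The singular step.}
The laws at $r=0$ and $r=2$ are mutually singular, so they need a separate
comparison. We draw several vectors from one random subspace of codimension
two. The same chi-squared identity shows that each vector is nearly Gaussian
given the earlier ones, and H\"older's inequality finishes the comparison.

\subsection{Connections to earlier analytic methods}

The idea of averaging a Wick power of mean zero over the whole partition is due
to Wang~\cite[Section~4]{wang}. Our Theorem~\ref{thm-cp} is an analogue of the
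case $k=1$ of \cite[Theorem~3.1]{wang}, with a Wishart matrix in place of a
symmetric Gaussian one. Our contributions are the exact reduction to this one
case and its proof by operator positivity. Earlier, Girish, Sinha, Tal, and
Wu~\cite{gstw} exploited cancellation between rectangles by a martingale method.
The principle that conditioning on a large set cannot remove much Gaussian
spread is central to the Gap-Hamming bound of Chakrabarti and Regev~\cite{cr}.

Klartag and Regev~\cite{klartag-regev} also move through a chain of nested
subspaces. They follow the measure of one set, whereas we follow the acceptance
probability of the whole protocol. Reducing a distinguishing bound to a
low-level bound by restrictions is familiar from pseudorandomness and the coin
problem~\cite{chhl,agrawal}.

Lemma~\ref{lem-codim} plays the role of the equator sampling theorem
in~\cite{klartag-regev}. Its proof is a sequential form of the
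Blaschke--Petkantschin method for moments of sections; see~\cite{dpp}. The
decoupling and Gaussian moment calculations are standard~\cite{janson,latala},
and we include their proofs.

\paragraph{Organization.}
Section~\ref{sec-prelim} collects notation and three elementary facts.
Section~\ref{sec-interp} deduces Theorem~\ref{thm-main} from the correlation
estimate, which is proved in Section~\ref{sec-cancel}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Protocols, measures, and constants}

As in~\cite{klartag-regev,wang}, protocols are Borel measurable in the inputs
and the coins. We let Alice hold a nonzero vector $x$ and run the protocol on
$x/|x|$. A protocol is extended to inputs outside the promise by stopping it at
its worst-case cost.

A \emph{$d$-bit test}, for $d\ge1$, is a function $\psi(x,H)\in\{0,1\}$ with two
properties. It depends on $x$ only through $x/|x|$, and it is constant on the
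cells of a partition of the entire input space into at most $2^d$ Borel
rectangles. Fixing the coins of a protocol of cost $d-1$ and announcing its
output gives a $d$-bit test.

Random subspaces are always uniformly distributed. The letter $C$ stands for an
absolute constant, not necessarily the same at each appearance.

\subsection{Gaussian conventions}

Let $\gamma_V$ be standard Gaussian measure on a Euclidean space $V$, let
$\gamma_N=\gamma_{\R^N}$, and let $P_F$ be the orthogonal projection onto $F$.
Matrices and linear maps carry the inner product
$\langle S,T\rangle=\operatorname{tr}(S^\top T)$. We write $|\cdot|$ for the
Euclidean norm of a vector or matrix and $\|\cdot\|_p$ for the $L^p$ norm of a
random variable. For a linear map $T$, put
\[
  [T]_p=\bigl(\|T\|_{\HS}^2+p\|T\|_{\op}^2\bigr)^{1/2}.
\]
A standard scalar Gaussian $g$ has $\|g\|_p\le\sqrt p$ for even $p$, since
$\E g^p=(p-1)!!$.

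\begin{lemma}[Gaussian lengths]\label{lem-length}
  If $\Gamma$ is a standard Gaussian vector and $p\ge2$ is even, then
  $\bigl\||T\Gamma|\bigr\|_p\le[T]_p$. In particular, for an $N\times N$ matrix
  $S$ and a standard Gaussian $X\in\R^{N\times r}$,
  \begin{equation}\label{eq:SX}
    \bigl\||SX|\bigr\|_p\le\sqrt{r+p}\,|S|.
  \end{equation}
\end{lemma}
\begin{proof}
  Diagonalize $Q=|T\Gamma|^2=\sum_i\lambda_ig_i^2$. For $1\le k\le p/2$,
  Gaussian integration by parts gives
  \[
    \E Q^k=\sum_i\lambda_i\,\E Q^{k-1}
    +2(k-1)\sum_i\lambda_i^2\,\E[g_i^2Q^{k-2}]
    \le[T]_p^2\,\E Q^{k-1}.
  \]
  Iterating proves the first claim. The map $X\mapsto SX$ has
  Hilbert--Schmidt norm $\sqrt r\,|S|$ and operator norm at most $|S|$, which
  gives \eqref{eq:SX}.
\end{proof}

Fix a subspace $F\subseteq\R^N$. Let $\gamma_{F,r}$ be the law obtained by
choosing a random $r$-dimensional subspace $E\subseteq F$ and then sampling
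$x\sim\gamma_{F^\perp\oplus E}$. In particular, $\gamma_{F,\dim F}=\gamma_N$.

\begin{lemma}[Adding two dimensions]\label{lem-bias}
  For $1\le r\le\dim F-2$, the law $\gamma_{F,r+2}$ has density $|P_Fx|^2/r$
  relative to $\gamma_{F,r}$.
\end{lemma}
\begin{proof}
  Under $\gamma_{F,r}$, the component $P_{F^\perp}x$, the direction of $P_Fx$,
  and $|P_Fx|^2$ are independent. The laws of the first two do not depend on
  $r$. The third is $\chi_r^2$, whose density
  $f_r(t)=t^{r/2-1}e^{-t/2}/(2^{r/2}\Gamma(r/2))$ satisfies
  $f_{r+2}(t)=tf_r(t)/r$.
\end{proof}

Iterating the last identity also gives, for positive integers $q<L/2$,
\begin{equation}\label{eq:inverse}
  \E(\chi_L^2)^{-q}=\prod_{i=1}^q(L-2i)^{-1}\le(L-2q)^{-q}.
\end{equation}

\subsection{Conditioning on a cell}

By H\"older's inequality, an event $A$ with $\Pr(A)\ge e^{-p}$, where $p\ge1$,
satisfies
\begin{equation}\label{eq:condition}
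  \bigl|\E[f\mid A]\bigr|\le\Pr(A)^{-1/p}\|f\|_p\le e\|f\|_p.
\end{equation}
For a cell $R$ of positive probability, let $p_R$ be the least positive even
integer with $\Pr(R)\ge e^{-p_R}$. Sums involving $p_R$ omit null cells.

\begin{lemma}[Typical cells; cf.\ {\cite[Lemma~2.1]{wang}}]\label{lem-cell}
  For a partition into at most $2^d$ cells with $d\ge1$, we have
  $\sum_R\Pr(R)\,p_R^j\le Cd^j$ for $j=1,2,3$.
\end{lemma}
\begin{proof}
  Let $t\ge0$. A cell with $p_R>d+2+t$ has probability less than $e^{-d-t}$,
  so all such cells together have probability at most $e^{-t}$. Integrate this
  tail bound.
\end{proof}

\section{Interpolation and the main theorem}\label{sec-interp}

For a matrix $X\in\R^{N\times r}$, define
\[
  W(X)=XX^\top-rI.
\]
A vector is treated as a matrix with one column, so $W(x)=xx^\top-I$. In this
section we assume the following estimate.

\begin{theorem}[Quadratic correlation over a partition]\label{thm-cp}
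  Let $x\in\R^N$ and $Y\in\R^{N\times r}$ be independent standard Gaussians.
  For every $d\ge1$ and every partition of $\R^N\times\R^{N\times r}$ into at
  most $2^d$ Borel rectangles $R$,
  \[
    \sum_R\Pr(R)\,\E\bigl[\langle W(x),W(Y)\rangle\bigm|R\bigr]^2
    \le Cd^2(r+d).
  \]
\end{theorem}

By Cauchy--Schwarz, any $\psi\in\{0,1\}$ that is constant on these rectangles
then satisfies
\begin{equation}\label{eq:correlation}
  \bigl|\E[\psi\,\langle W(x),W(Y)\rangle]\bigr|\le Cd\sqrt{r+d}.
\end{equation}

\subsection{The interpolating laws}

Let $n=2m$ with $m$ even. For $r=0,2,\dots,m$, choose a random $m$-dimensional
subspace $H\subseteq\R^n$ and a random $r$-dimensional subspace
$E\subseteq H^\perp$. Put $V=H\oplus E$ and sample $x\sim\gamma_V$. Let $\mu_r$
be the law of $(x,H)$, and let $\E_r$ denote expectation in this experiment.
Under $\mu_0$ we have $x\in H$, and under $\mu_m$ the inputs are independent.

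We use two descriptions of the experiment. Given $H$, the vector $x$ has law
$\gamma_{H^\perp,r}$. Given $V$, the vector $x\sim\gamma_V$ is independent of
$E$, which is a random $r$-dimensional subspace of $V$, and $H=V\cap E^\perp$.

\begin{lemma}[One step]\label{lem-step}
  For every $d$-bit test $\psi$ and every even $r$ with $2\le r\le m-2$,
  \[
    |\E_{r+2}\psi-\E_r\psi|\le\frac{Cd\sqrt{r+d}}{rm}.
  \]
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem-bias} conditionally on $H$. Since
  $P_{H^\perp}x=P_Ex$, we obtain
  \begin{equation}\label{eq:step}
    \E_{r+2}\psi-\E_r\psi=\frac1r\,\E_r\bigl[\psi\,(|P_Ex|^2-r)\bigr].
  \end{equation}
  Now condition on $V$ and identify it with $\R^N$, where $N=m+r$. Realize $E$
  as the column span of a standard Gaussian $Y\in\R^{N\times r}$ independent of
  $x$. Bob's input is a function of $Y$, so $\psi$ is constant on the cells of
  a partition of the $(x,Y)$ space into at most $2^d$ rectangles.

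  By rotational invariance, $\E[YY^\top\mid E]$ is a fixed multiple of $P_E$.
  Taking traces and using $\E|Y|^2=Nr$ shows that it equals $NP_E$. Hence
  \[
    \E\bigl[\langle W(x),W(Y)\rangle\bigm|x,E\bigr]
    =\langle xx^\top-I,\,NP_E-rI\rangle
    =N(|P_Ex|^2-r)-r(|x|^2-N).
  \]
  The last term has mean zero and is independent of $\psi$, which is a function
  of $(x/|x|,E)$. Therefore
  \[
    \bigl|\E[\psi\,(|P_Ex|^2-r)]\bigr|
    =\frac1N\bigl|\E[\psi\,\langle W(x),W(Y)\rangle]\bigr|
    \le\frac{Cd\sqrt{r+d}}m
  \]
  by \eqref{eq:correlation}. Average over $V$ and substitute into
  \eqref{eq:step}.
\end{proof}

\subsection{The singular step}

\begin{lemma}[Codimension two]\label{lem-codim}
  Let $H$ be a random subspace of codimension two in $\R^N$, and let $q$ be an
  integer with $2\le q\le N/6$. For all Borel sets $A$ of vectors and $B$ of
  subspaces,
  \[
    \E[\mathbf 1_B(H)\,\gamma_H(A)]
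    \le e^{6q/N}\bigl(\gamma_N(A)\Pr(H\in B)\bigr)^{1-1/q}.
  \]
\end{lemma}
\begin{proof}
  Given $H$, draw $x_1,\dots,x_q$ independently from $\gamma_H$, so that
  \[
    \E\,\gamma_H(A)^q=\Pr(x_1,\dots,x_q\in A).
  \]
  Fix $0\le j<q$ and condition on $x_1,\dots,x_j$ only. Their orthogonal
  complement $F$ has dimension $L=N-j$ almost surely. By rotational invariance,
  $H$ is now the sum of $F^\perp$ and a random $(L-2)$-dimensional subspace of
  $F$. Thus $x_{j+1}$ has conditional law $\gamma_{F,L-2}$.

  By Lemma~\ref{lem-bias}, this law has density $\rho(x)=(L-2)/|P_Fx|^2$
  relative to $\gamma_{F,L}=\gamma_N$. By \eqref{eq:inverse},
  \[
    \|\rho\|_{L^q(\gamma_N)}\le\frac{L-2}{L-2q}\le\frac N{N-3q}\le e^{6q/N}.
  \]
  H\"older's inequality gives
  $\Pr(x_{j+1}\in A\mid x_1,\dots,x_j)\le e^{6q/N}\gamma_N(A)^{1-1/q}$.
  Multiplying these bounds over $j$ yields
  $\|\gamma_H(A)\|_q\le e^{6q/N}\gamma_N(A)^{1-1/q}$. A second application of
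  H\"older, in the variable $H$, proves the lemma.
\end{proof}

\begin{corollary}[Leaving the promise]\label{cor-first}
  For sufficiently large $n$, every $d$-bit test $\psi$ with $d\le\sqrt n$
  satisfies $|\E_0\psi-\E_2\psi|\le C\sqrt{d/n}$.
\end{corollary}
\begin{proof}
  Put $N=m+2$ and $q=\lceil\sqrt{dN}\rceil$. For large $n$ we have
  $2\le q\le N/6$. Choose a random $N$-dimensional subspace $V$ and a random
  $H\subseteq V$ of codimension two. Sampling $x\sim\gamma_H$ gives $\mu_0$, and
  sampling $x\sim\gamma_V$ gives $\mu_2$. Apply Lemma~\ref{lem-codim} inside $V$
  and average over $V$, using the concavity of $t^{1-1/q}$. For every
  rectangle $R$ we get
  \[
    \mu_0(R)-\mu_2(R)\le e^{6q/N}\mu_2(R)^{1-1/q}-\mu_2(R).
  \]
  The right side is nonnegative, so its sum over the accepting cells is at most
  its sum over all cells. H\"older gives
  $\sum_R\mu_2(R)^{1-1/q}\le2^{d/q}$. Consequently
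  \[
    \E_0\psi-\E_2\psi\le e^{6q/N}2^{d/q}-1\le C\sqrt{d/n}.
  \]
  The same bound applies to $1-\psi$.
\end{proof}

\subsection{Proof of the communication theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}, assuming Theorem~\ref{thm-cp}]
  \textbf{Lower bound.} A protocol for $\VSP_n$ also solves $\VSP_{n-2}$: Alice
  appends two zero coordinates, and Bob adds the last coordinate axis to his
  subspace. We may therefore assume that $n=2m$ is large and $m$ is even.

  Let $\psi$ be any $d$-bit test with $d\le\sqrt n$.
  Corollary~\ref{cor-first} and Lemma~\ref{lem-step} give
  \begin{equation}\label{eq:total}
    |\E_0\psi-\E_m\psi|
    \le C\sqrt{\frac dn}
    +\frac{Cd}m\sum_{r=1}^m\Bigl(\frac1{\sqrt r}+\frac{\sqrt d}r\Bigr)
    \le\frac{Cd}{\sqrt n},
  \end{equation}
  because the sum is at most $2\sqrt m+\sqrt d\,(1+\log m)\le C\sqrt m$.
  The function $\psi^\perp(x,H)=\psi(x,H^\perp)$ is also a $d$-bit test, and
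  $\E_m\psi^\perp=\E_m\psi$. Applying \eqref{eq:total} to both tests yields
  \[
    |\E_0\psi-\E_0\psi^\perp|\le Cd/\sqrt n.
  \]

  Suppose a protocol of cost $d-1$ solves $\VSP_n$, with output $1$ meaning
  $x\in H$. When $(x,H)\sim\mu_0$, it accepts $(x,H)$ with probability at least
  $2/3$ and accepts $(x,H^\perp)$ with probability at most $1/3$. Some choice of
  its coins thus gives a $d$-bit test with $\E_0\psi-\E_0\psi^\perp\ge1/3$.
  Either $d>\sqrt n$, or the last display forces $d\ge\sqrt n/(3C)$.

  \textbf{Upper bound.} We include a version of Raz's protocol~\cite{raz}. The
  public coins list $2^{O(\sqrt n)}$ independent standard Gaussian vectors in
  $\R^n$. Each has probability at least $e^{-C\sqrt n}$ of satisfying
  $\langle z,u\rangle^2\ge10\sqrt n$, so a list of this length contains such a
  vector with probability at least $9/10$. Alice sends the index of the first
  one, or an arbitrary index if there is none. Bob answers $u\in H$ exactly when
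  the indicated vector has $|P_Hz|^2>|P_{H^\perp}z|^2$.

  Suppose that $u\in H$; the other case is symmetric. Alice's choice depends
  only on components along $u$. Hence
  $|P_Hz|^2-|P_{H^\perp}z|^2=\langle z,u\rangle^2+\Delta$, where $\Delta$ is a
  difference of independent $\chi^2_{n/2-1}$ and $\chi^2_{n/2}$ variables. Since
  $\E\Delta^2=2n-1$, we have $\Pr(|\Delta|\ge10\sqrt n)\le1/50$. The error is at
  most $1/10+1/50<1/3$.
\end{proof}

\section{Cancellation and positivity}\label{sec-cancel}

It remains to prove Theorem~\ref{thm-cp}. Let $\mathcal S$ be the Euclidean
space of symmetric $N\times N$ matrices. For $U,U'\in\mathcal S$, let
$U\otimes U'$ be the operator $S\mapsto\langle U',S\rangle U$ on $\mathcal S$.
Thus $\langle T,U\otimes U'\rangle=\langle U,TU'\rangle$ for every operator $T$
on $\mathcal S$. The symbol $\succeq$ denotes the positive semidefinite order
on self-adjoint operators on $\mathcal S$.

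\subsection{A centered square}

Let $X,Z\in\R^{N\times r}$ be independent standard Gaussians. Define
\[
  W_\pm=W\Bigl(\frac{X\pm Z}{\sqrt2}\Bigr),
  \qquad
  K(X)=4\,\E_Z[W_+\otimes W_-].
\]
The operator $K(X)$ is self-adjoint, because replacing $Z$ by $-Z$ exchanges
$W_+$ and $W_-$. It is the Wick square of $W(X)$; for example, $N=r=1$ gives
$K(x)=x^4-6x^2+3$. The matrices $W_+$ and $W_-$ are independent copies of the
centered matrix $W(X)$, so
\begin{equation}\label{eq:mean-zero}
  \E K(X)=0.
\end{equation}
Expanding the definition of $W_\pm$ gives, for $S\in\mathcal S$,
\begin{equation}\label{eq:expand}
  2\langle S,W_\pm\rangle=\langle S,W(X)+W(Z)\rangle\pm2\langle SX,Z\rangle.
\end{equation}

\begin{lemma}[Bounds for $W$ and $K$]\label{lem-wick}
  Let $S\in\mathcal S$, let $T$ be an operator on $\mathcal S$, let $\Gamma$ be
  a standard Gaussian vector in $\mathcal S$, and let $p\ge2$ be even. Then:
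  \begin{enumerate}[label=(\alph*)]
    \item $\langle S,K(X)S\rangle\ge\langle S,W(X)\rangle^2-4|SX|^2$ for every
      value of $X$;
    \item $\|\langle S,W(X)\rangle\|_p
      \le2\sqrt{r+p}\,\|\langle S,\Gamma\rangle\|_p\le2\sqrt{p(r+p)}\,|S|$;
    \item $\|\langle T,K(X)\rangle\|_p\le16(r+p)\sqrt p\,[T]_p$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Multiply the two identities in \eqref{eq:expand} and average over $Z$:
  \[
    \langle S,K(X)S\rangle=\E_Z\langle S,W(X)+W(Z)\rangle^2-4|SX|^2.
  \]
  Now use Jensen's inequality and $\E W(Z)=0$.

  (b) Since $W_-$ is centered and independent of $W_+$, Jensen's inequality,
  \eqref{eq:expand}, and \eqref{eq:SX} give
  \[
    \|\langle S,W_+\rangle\|_p
    \le\|\langle S,W_+-W_-\rangle\|_p
    =2\|\langle SX,Z\rangle\|_p
    =2\|g\|_p\bigl\||SX|\bigr\|_p
    \le2\sqrt{r+p}\,\|g\|_p|S|.
  \]
  Finally, $\|g\|_p|S|=\|\langle S,\Gamma\rangle\|_p$ and $\|g\|_p\le\sqrt p$.

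  (c) Let $\Gamma,\Gamma'$ be standard Gaussians in $\mathcal S$, independent of
  each other and of $X,Z$. Apply Jensen's inequality, then (b) to $W_+$ with
  $W_-$ fixed, and then (b) to $W_-$ with $\Gamma$ fixed:
  \begin{align*}
    \|\langle T,K(X)\rangle\|_p
    &\le4\|\langle W_+,TW_-\rangle\|_p
    \le8\sqrt{r+p}\,\|\langle T^\top\Gamma,W_-\rangle\|_p\\
    &\le16(r+p)\|\langle T^\top\Gamma,\Gamma'\rangle\|_p
    =16(r+p)\|g\|_p\bigl\||T^\top\Gamma|\bigr\|_p.
  \end{align*}
  Lemma~\ref{lem-length} completes the proof.
\end{proof}

\subsection{Positivity on one large set}

For $A\subseteq\R^{N\times r}$ of positive Gaussian measure, put
\[
  M_A=\E[W(X)\mid X\in A],\qquad K_A=\E[K(X)\mid X\in A].
\]

\begin{lemma}[A small correction restores positivity]\label{lem-positive}
  Let $p\ge2$ be even, suppose $\Pr(X\in A)\ge e^{-p}$, and put
  $s_A=16e(r+p)$. Every operator $T$ on $\mathcal S$ satisfies
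  \begin{equation}\label{eq:dual}
    |\langle K_A,T\rangle|\le s_A\sqrt p\,[T]_p.
  \end{equation}
  Moreover, there is a self-adjoint operator $D_A$ such that
  \begin{equation}\label{eq:correction}
    K_A+D_A\succeq M_A\otimes M_A,\qquad[D_A]_p\le2s_A\sqrt p.
  \end{equation}
\end{lemma}
\begin{proof}
  Write $s=s_A$ and $M=M_A$. Inequality \eqref{eq:dual} follows from
  \eqref{eq:condition} and Lemma~\ref{lem-wick}(c). In the same way, part (b)
  gives
  \[
    |M|^2=\E[\langle M,W(X)\rangle\mid A]\le2e\sqrt{p(r+p)}\,|M|,
  \]
  and hence $|M|^2\le sp$. Next, \eqref{eq:condition} and \eqref{eq:SX} with
  exponent $2p$ give
  \[
    4\,\E[|SX|^2\mid A]\le4e(r+2p)|S|^2\le s|S|^2.
  \]
  Averaging part (a) over $A$ and using Jensen's inequality, we conclude that
  \[
    \langle S,K_AS\rangle\ge\langle S,M\rangle^2-s|S|^2
    \qquad(S\in\mathcal S).
  \]
  In other words, every eigenvalue of $K_A-M\otimes M$ is at least $-s$.

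  Let $D\succeq0$ be the negative part of $K_A-M\otimes M$ in its spectral
  decomposition. Then $K_A+D\succeq M\otimes M$ and $\|D\|_{\op}\le s$. To bound
  its Hilbert--Schmidt norm, apply \eqref{eq:dual} to $D$ itself:
  \[
    \|D\|_{\HS}^2=\langle M\otimes M-K_A,\,D\rangle
    \le s|M|^2+s\sqrt p\,[D]_p
    \le s^2p+s\sqrt p\,[D]_p.
  \]
  Adding $p\|D\|_{\op}^2\le s^2p$ shows that $t=[D]_p/(s\sqrt p)$ satisfies
  $t^2\le2+t$. Thus $t\le2$, and we take $D_A=D$.
\end{proof}

\subsection{Proof of the correlation estimate}

\begin{proof}[Proof of Theorem~\ref{thm-cp}]
  Let $R=A\times B$ be a cell of positive probability, and put $p=p_R$. Both $A$
  and $B$ have measure at least $e^{-p}$. Apply Lemma~\ref{lem-positive} to $A$
  with one column and to $B$ with $r$ columns, so that $s_A=16e(1+p)$ and
  $s_B=16e(r+p)$.

  Two positive semidefinite operators have nonnegative inner product. Hence the
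  inner product of two such operators can only increase when either one
  increases in the order $\succeq$. By \eqref{eq:correction} and
  \eqref{eq:dual},
  \begin{equation}\label{eq:cell}
    \begin{aligned}
      \langle M_A,M_B\rangle^2
      &=\langle M_A\otimes M_A,\,M_B\otimes M_B\rangle\\
      &\le\langle K_A+D_A,\,K_B+D_B\rangle
      \le\langle K_A,K_B\rangle+8s_As_Bp.
    \end{aligned}
  \end{equation}
  Here each of $\langle K_A,D_B\rangle$ and $\langle D_A,K_B\rangle$ is at most
  $2s_As_Bp$, and $\langle D_A,D_B\rangle\le[D_A]_p[D_B]_p\le4s_As_Bp$.

  The inputs $x$ and $Y$ remain independent when conditioned on $R$. Therefore
  $\langle M_A,M_B\rangle$ and $\langle K_A,K_B\rangle$ are the conditional
  means of $\langle W(x),W(Y)\rangle$ and $\langle K(x),K(Y)\rangle$ on $R$.
  Since the cells partition the whole space, \eqref{eq:mean-zero} gives
  \[
    \sum_R\Pr(R)\langle K_A,K_B\rangle
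    =\E\langle K(x),K(Y)\rangle=\langle\E K(x),\E K(Y)\rangle=0.
  \]
  Averaging \eqref{eq:cell} and applying Lemma~\ref{lem-cell}, we obtain
  \[
    \sum_R\Pr(R)\langle M_A,M_B\rangle^2
    \le C\sum_R\Pr(R)\,p_R^2(r+p_R)\le Cd^2(r+d).
  \]
  This proves Theorem~\ref{thm-cp}, and with it Theorem~\ref{thm-main}.
\end{proof}

\section*{AI Disclosure}
The proofs and text of this paper were produced by Claude, an AI system. They
have not been refereed or formally verified.

\end{document}
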